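\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Proof of the analogue of Milman's conjecture\\ for caps of the simplex and the cross-polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
V.~Milman conjectured that the largest cap of the cube at a given distance from the center is cut off orthogonally to the diagonal of a face. For the other two infinite families of regular polytopes, the same question had been answered in general dimension only at positive distances comparable to the circumradius. We answer it for both families, in every dimension and at every distance: the normal of a largest cap points to the centroid of a face.
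\end{abstract}

\section{The problem}

\begin{theorem}\label{main}
Let $P\subset\mR^n$, $n\ge2$, be a regular simplex or a regular cross-polytope with centroid at the origin, and let $t>0$ be smaller than its circumradius. Every unit vector $a$ maximizing
$$\vol\{x\in P:\langle a,x\rangle\ge t\}$$
points to the centroid of a face of $P$.
\end{theorem}

The dimension of the face depends on $t$, and is found by comparing $n$ explicit volumes. The natural unit for $t$ is the standard deviation $\sigma$ of $\langle a,X\rangle$, where $X$ is uniform on $P$. It does not depend on $a$, and is of the order of $1/n$ times the circumradius. For both polytopes, the face is a facet when $t\le\sigma/2$ and a vertex when $t\ge2.13\,\sigma$.

If $P$ is centrally symmetric, the theorem describes the symmetric slab of given width that contains the least volume of $P$. For the cube, this statement is Milman's conjecture (see \cite{BK,KK}). In dimension $n\geq 5$ there are three regular polytopes, and Theorem \ref{main} settles the question for two of them. We prove nothing here about the cube.

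We prove the theorem in the following two more precise forms.

\begin{theorem}\label{cross}
Let $X$ be uniform on $\{x\in\mR^n:\sum|x_i|\le1\}$, let $0<t<1$, and put $\sigma^2=\frac{2}{(n+1)(n+2)}$ and $\tau=t/\sigma$. Up to signs and permutations, every unit vector maximizing $\pp\{|\langle a,X\rangle|>t\}$ is
$$\frac1{\sqrt k}(\underbrace{1,\ldots,1}_{k},0,\ldots,0)$$
for some $k$. If $k\ge2$, then $\tau^2\le3(1+1/k)$. If $2\le k<n$, then $\tau^2\ge3(1-1/k)$. If $k=1$, then $t\ge2/(n+2)$, and so $\tau^2\geq 3/2$.
\end{theorem}

\begin{theorem}\label{simplex}
Let $N=n+1$, let $D$ be uniform on $\{x\in\mR_+^N:\sum x_i=1\}$, let $0<t<\sqrt{n/N}$, and put $\tau=t\sqrt{N(N+1)}$. Among unit vectors with $\sum a_i=0$, every maximizer of $\pp\{\langle a,D\rangle>t\}$ takes exactly two values. Let the positive value occur $k$ times. If $k\ge2$, then $\tau-1/\tau<2/\sqrt k$. If $k<n$, then $1/\tau-\tau<2/\sqrt{N-k}$.
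\end{theorem}

For the cross-polytope, Liu and Tkocz \cite{LT} found the minimal slabs when $t>1/\sqrt2$, and K\"onig's theorem on sections \cite{K2} extends this to $t>1/\sqrt3$ for $n\ge4$. For the simplex, K\"onig \cite{K1,K3} reached $t>\sqrt{(n-2)/(3(n+1))}$ for $n\ge5$, while $t=0$ is covered by Gr\"unbaum's inequality \cite{G}. In these ranges of positive $t$, the hyperplane cuts off at most two vertices and the cap has exponentially small relative volume. The range $t\asymp\sigma$, in which the optimal face changes, was open.

Our method is that of Abbe, Huang and Telatar \cite{AHT}, who maximized the tail of a weighted sum of exponential variables when the sum of the weights is fixed (see also the earlier work \cite{SB} on real Gaussian quadratic forms). They write the derivative in a weight as a density with one more summand. Unimodality and the first and second order conditions then leave a one-parameter family, which they study through a differential equation. Lemma \ref{exp} below is their last step in another parametrization, and we reprove it. The new steps are a comparison of the cross-polytope with their exponential kernel (Lemmas \ref{stieltjes} and \ref{compare}), and a monotone quantity that governs the second variation for the simplex. Ambrus and G\'argy\'an \cite{AG} recently found the minimal \emph{central} sections of the simplex. They too reduce to three values by counting zeros, and compute second derivatives at critical points from a differential equation.

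\section{Proof}

For a list of nodes $q=(q_1,\ldots,q_m)$, we denote by $[q]g$ the divided difference of $g$; see \cite{dB} for the standard facts used here. It is defined and continuous in $q$ as long as $g$ is $\mathcal C^{j-1}$ near each node of multiplicity $j$. The letter $D$ always denotes a uniform point of the standard simplex, with as many coordinates as the list it is paired with. The Hermite--Genocchi formula reads
\begin{equation}\label{HG}
[q]g=\frac1{(m-1)!}\,\ee\, g^{(m-1)}(\langle q,D\rangle).
\end{equation}
It holds when $g^{(m-2)}$ is locally Lipschitz, provided that the nodes are not all equal or $g$ is smooth near them. Given $q$ and $g$, we write
$$T(q)=[q]g,\qquad \gamma(y)=[q,y]g,\qquad \omega(y)=\prod_i(y-q_i).$$
The function $\gamma$ plays the role of the density with one more summand in \cite{AHT}.

\begin{lemma}\label{basic}
The following hold whenever the divided differences involved are defined.
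\begin{enumerate}
\item[(a)] $g=\Pi+\gamma\omega$, where $\Pi$ is a polynomial of degree less than $m$.
\item[(b)] $\partial_iT=\gamma(q_i)$ and $\partial_i\partial_jT=(1+\delta_{ij})[q_i,q_j]\gamma$.
\item[(c)] Replacing two nodes equal to $p$ by $p+\delta$ and $p-\delta$ adds $\frac\delta2\big(\gamma(p+\delta)-\gamma(p-\delta)\big)$ to $T$.
\end{enumerate}
\end{lemma}
Part (a) is Newton's interpolation formula. The other two follow by repeated use of $[q,y]g-[q,y']g=(y-y')[q,y,y']g$.

We begin with the cross-polytope. Put $q_i=a_i^2/t^2$, so that $\sum q_i=t^{-2}$. For $s\geq0$ and $0\le k\le n$, define
$$g_k(s)=s^{k-1}(1-s^{-1/2})^n\ \text{ if } s>1,\qquad g_k(s)=0\ \text{ if } s\le1,$$
and for $k\geq 1$ let $\psi_k=g_k^{(k-1)}/(k-1)!$. The function $g_k$ is $\mathcal C^{n-1}$, and is smooth away from $1$. The function $\psi_k$ is locally Lipschitz. We write $w_k=\psi_k'$, with the convention $w_k(1)=0$.

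\begin{lemma}\label{rep}
For $1\le k\le n$ and $q\in\mR_+^k$,
$$\pp\Big\{\Big|\sum_{i\le k}\sqrt{q_i}X_i\Big|>1\Big\}=\ee\,\psi_k(\langle q,D\rangle)=[q]g_k .$$
\end{lemma}
\begin{proof}
Let $h_j$ be the complete homogeneous symmetric polynomial of degree $j$. Dirichlet's integral gives
$$\ee\Big(\sum_{i\le k}\sqrt{q_i}X_i\Big)^{2j}=\frac{n!\,(2j)!}{(n+2j)!}\,h_j(q),\qquad \ee\langle q,D\rangle^j=\frac{h_j(q)}{h_j(1,\ldots,1)}.$$
Bounded symmetric laws are determined by their even moments. Hence the sum has the law of $\xi\sqrt{\langle q,D\rangle}$, where $\xi=X_1+\cdots+X_k$ is independent of $D$. (This is a form of the Gaussian mixture representation of the Laplace law; see \cite{ENT}.) The probability is therefore $\ee\,\psi(\langle q,D\rangle)$, with $\psi(s)=\pp\{s\xi^2>1\}$.

Taking $q=(s,0,\ldots,0)$ gives $g_1(s)=\ee\,\psi(sD_1)$. For $k\ge2$ this says that $g_k(s)=(k-1)\int_0^s(s-y)^{k-2}\psi(y)\,dy$. So $\psi=\psi_k$, and \eqref{HG} concludes the proof.
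\end{proof}

For $s>1$, write $w_k(s)=s^{-3/2}u_k(s)$ and $\vartheta=s\frac{d}{ds}$.

\begin{lemma}\label{stieltjes}
Let $1\le k\le n$. Then $u_k>0$ on $(1,\infty)$, and there is a nonnegative measure $m_k$ such that
\begin{equation}\label{A}
A_k(s):=\frac{\vartheta u_k(s)}{u_k(s)}=\int_{(-\infty,1]}\frac{dm_k(z)}{s-z},\qquad s>1.
\end{equation}
Moreover, for $s>1$ and $L=1/(3\sigma^2)$,
\begin{equation}\label{mode}
w_k'(s)\le0\ \Longrightarrow\ (k+1)s\ge L,\qquad\quad w_k'(s)\ge0\ \Longrightarrow\ ks\le L.
\end{equation}
\end{lemma}
\begin{proof}
From $g_{k+1}=sg_k$ we get $\psi_{k+1}=\psi_k+\vartheta\psi_k/k$, so that
$$u_1=\tfrac n2(1-s^{-1/2})^{n-1},\qquad ku_{k+1}=(\vartheta+k-\tfrac12)u_k .$$
We claim that
$$s\,\vartheta(\vartheta+k-\tfrac12)u_k=(\vartheta+\tfrac{n-1}2)(\vartheta+\tfrac{n-2}2)u_k .$$
For $k=1$, both sides equal $\frac n2c_n(1-s^{-1/2})^{n-3}$, where $c_n=(n-1)(n-2)/4$. Applying $\vartheta+k-\frac12$ passes from $k$ to $k+1$. The claim can be rewritten as
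\begin{equation}\label{ode}
(s-1)\,\vartheta(\vartheta+k-\tfrac12)u_k=(n-k-1)\vartheta u_k+c_nu_k .
\end{equation}
Suppose that $k<n$, $u_k>0$ and $A_k\ge0$. Then $ku_{k+1}=(A_k+k-\frac12)u_k>0$, and dividing \eqref{ode} by this function gives
\begin{equation}\label{rec}
A_{k+1}=\frac{n-k-1}{s-1}+\frac{(n-2k)(n-2k-1)}{4(s-1)(A_k+k-\frac12)} .
\end{equation}
Both numerators are nonnegative, the second being a product of consecutive integers.

Let $\mathcal S$ be the cone of functions that are a nonnegative constant plus an integral as in \eqref{A}. These are the Stieltjes functions of $s-1$. If $F\in\mathcal S$ is nonzero, then $1/((s-1)F)\in\mathcal S$ \cite[Theorems 6.2 and 7.3]{SSV}. Since $s^{-1/2}\in\mathcal S$, we have
$$A_1=\frac{n-1}2\Big(\frac1{s-1}+\frac{\sqrt s}{s-1}\Big)\in\mathcal S .$$
By \eqref{rec}, every $A_k$ lies in $\mathcal S$ and tends to $0$ at infinity. This proves \eqref{A}.

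Note that $sw_k'/w_k=A_k-\frac32$. If $A_k\equiv0$, then \eqref{ode} forces $n=2$, so $L=2$ and \eqref{mode} is trivial. Otherwise $A_k>0$, and \eqref{ode} reads
$$Q(A_k)=-s(s-1)\frac{A_k'}{A_k},\qquad Q(A):=(s-1)(A+k-\tfrac12)-(n-k-1)-\frac{c_n}{A}.$$
By \eqref{A}, the right side of the first equation lies in $[0,s]$. The function $Q$ is increasing and $Q(3/2)=(k+1)s-L$, so \eqref{mode} follows.
\end{proof}

In particular, $s^{3/2}w_k$ is nondecreasing and $w_k$ is unimodal. More precisely, $w_k$ vanishes on $[0,1]$, may jump up at $1$, increases strictly on a possibly empty interval, and then decreases strictly to $0$.

\begin{lemma}\label{unimodal}
Let $q\in(0,\infty)^k$ with $k\le n$ and $\max q_i>1$, and let $\gamma(y)=[q,y]g_k$. There is $y^*\ge0$ such that $\gamma$ is strictly increasing on $[0,y^*]$ and strictly decreasing on $[y^*,\infty)$.
\end{lemma}
\begin{proof}
The node $1$ occurs at most $n-1$ times in $q$, so $\gamma$ is continuous. It is positive by \eqref{HG}, and it tends to $0$ at infinity by Lemma \ref{basic}(a).

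Suppose that $\gamma=\lambda>0$ at three points that are not nodes. Then $g_k-\Pi-\lambda\omega=(\gamma-\lambda)\omega$ has $k+3$ zeros, counted with multiplicities at most $k$. Applying Rolle's theorem $k-1$ times, we find that $\psi_k(s)-k\lambda s$ takes some value at four distinct points. This is impossible, because the shape of $w_k$ makes this function strictly monotone on each of at most three intervals covering $[0,\infty)$.

Hence $\gamma$ is constant on no interval. Also, there are no $y_1<y_2<y_3$ with $\gamma(y_2)<\min\{\gamma(y_1),\gamma(y_3)\}$, since every value in between would be taken in each of $(y_1,y_2)$, $(y_2,y_3)$ and $(y_3,\infty)$. The lemma follows.
\end{proof}

The next two lemmas deal with the one-parameter family. Fix an integer $l\ge1$ and put $\beta=l/(l+1)$. Let $\nu$ be the measure $(l-1)x^{l-2}dx$ on $[0,1]$ if $l\ge2$, and the unit mass at $0$ if $l=1$. For a function $W$ on $[0,1]$, define
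$$\cA(W)=\int_0^1(x-\beta)x^{l-1}W(x)\,dx,\qquad \cB(W)=(1-\beta)^2W(1)+\beta\int(x-\beta)W\,d\nu .$$
These will be the first and second variations. Observe that $\cA(1)=0$ and that
\begin{equation}\label{nu}
\int x(x-\beta)W\,d\nu=(l-1)\cA(W).
\end{equation}

\begin{lemma}\label{exp}
For every $\kappa\in[\beta^{3/2},1)$ there are $d>0$ and $\zeta\in\mR$ such that
$$W_0(x)=(x+d)^{-l-2}e^{-\zeta/(x+d)}$$
satisfies $\cA(W_0)=0$, $\cB(W_0)>0$ and $W_0(1)=\kappa W_0(\beta)$.
\end{lemma}
\begin{proof}
For $c>0$, let $I=\int_0^1y^{l-1}e^{cy}dy$ and let $z$ be the mean of the density $y^{l-1}e^{cy}/I$ on $[0,1]$. The derivative $z'$ with respect to $c$ is the variance of this density. So $z$ increases from $\beta$ to $1$, and $\Lambda=z/(l(1-z))$ increases from $1$ to $\infty$. Put
$$R(x)=1+(\Lambda-1)x,\qquad y(x)=\frac{\Lambda x}{R(x)},\qquad W_c(x)=R(x)^{-l-2}e^{cy(x)} .$$
Up to a positive factor, $W_c$ has the required form, with $d=1/(\Lambda-1)$. The map $x\mapsto y$ fixes $0$ and $1$ and sends $\beta$ to $z$, and
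$$y-z=\frac{\Lambda(x-\beta)}{R(x)R(\beta)},\qquad dy=\frac{\Lambda\,dx}{R(x)^2}.$$
Hence $\cA(W_c)$ is a multiple of $\int_0^1(y-z)y^{l-1}e^{cy}dy=0$.

The ratio $W_c(1)/W_c(\beta)=(R(\beta)/\Lambda)^{l+2}e^{c(1-z)}$ tends to $1$ as $c\to0$. As $c\to\infty$ we have $c(1-z)\to1$, so the ratio tends to $e\beta^{l+2}$. This limit is less than $\beta^{3/2}$, because $e<(1+1/l)^{l+1/2}$. So the ratio equals $\kappa$ for some $c$.

It remains to show that $\cB(W_c)>0$. By \eqref{nu}, $\cB(W_c)=(1-\beta)^2W_c(1)-\int(x-\beta)^2W_c\,d\nu$. Integration by parts gives $e^c=(cz+l)I$ and $\int e^{cy}d\nu(y)=e^c-cI$. Set
$$G=l\Lambda-\frac1\Lambda+1-l>0,\qquad M=l\Lambda+\frac1\Lambda>1,\qquad \Delta=\frac cG-1-\frac1M>-2 .$$
The same substitution then yields
\begin{align*}
\frac{\Lambda^{l+2}}{R(\beta)^2}\,\cB(W_c)&=(1-z)^2e^c-\Lambda\int(y-z)^2e^{cy}\,d\nu(y)\\
&=I\Big[(1-z)^2(cz+l)-\Lambda z^2\big(l-c(1-z)\big)+\Lambda(l-1)z\Big]\\
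&=I\,z(1-z)^2(1+l\Lambda^2)\,G\,\Delta .
\end{align*}
We must therefore prove that $\Delta>0$.

One more integration by parts gives $cz'=cz(1-z)+l-(l+1)z$, that is, $c\Lambda'/\Lambda=c-G$. In particular $c>G$. Since $\Lambda\,dG/d\Lambda=M$, we get $cG'=M(c-G)$, and so
$$c\Delta'=-\frac{cM}{G}\,\Delta+\frac{cM'}{M^2}.$$
Here $M'>0$ and $cM/G>1$. Thus $\Delta'>0$ and $(c\Delta)'>0$ wherever $\Delta\le0$. If $\Delta(c_0)\le0$, it follows that $c\Delta$ is negative and increasing on $(0,c_0)$. Then $\Delta\to-\infty$ as $c\to0$, which contradicts $\Delta>-2$.
\end{proof}

\begin{lemma}\label{compare}
Let $2\le k\le n$, $l=k-1$, $0<p<r$ and $r>1$. Put $W(x)=w_k(p+(r-p)x)$. If $\cA(W)=0$, then $\cB(W)>0$.
\end{lemma}
\begin{proof}
We have $W(1)>0$. If $W(\beta)\le W(1)$, then unimodality gives $(x-\beta)(W(x)-W(\beta))\ge0$, with strict inequality on an interval, and so $\cA(W)>0$. Hence $W(1)<W(\beta)$. Since $s^{3/2}w_k$ is nondecreasing and $p+(r-p)\beta\ge\beta r$, we also have $W(1)\ge\beta^{3/2}W(\beta)$. Lemma \ref{exp} thus provides, after multiplication by a positive constant, a function $W_0$ with
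$$\cA(W_0)=0,\qquad \cB(W_0)>0,\qquad W_0(\beta)=W(\beta),\qquad W_0(1)=W(1).$$

We locate the crossings of $W$ and $W_0$, in the manner of \cite{KN}. Let $F=\log(W/W_0)$, with $F=-\infty$ where $W=0$. In the variable $s=p+(r-p)x$, the function $W_0$ is a multiple of $(s+d_1)^{-k-1}e^{-\zeta_1/(s+d_1)}$, with $s+d_1>0$ on $[p,r]$. For $s>1$ we therefore have
$$s(s+d_1)^2\,\frac{dF}{ds}=(s+d_1)^2A_k(s)+(k-\tfrac12)s^2+\text{an affine function of } s.$$
The right side is strictly convex by \eqref{A}, because each $(s+d_1)^2/(s-z)$ is convex for $s>z$. So there is $\alpha\in(0,1]$ such that $F$ first increases and then decreases on $[0,\alpha]$, and increases on $[\alpha,1]$. Some of these pieces may be empty, and the monotonicity is strict where $F$ is finite.

Recall that $F(\beta)=F(1)=0$. If $\alpha=1$, then $(x-\beta)F\ge0$ on $[0,1]$, which contradicts $\cA(W-W_0)=0$. Hence $\alpha<1$ and $F<0$ on $[\alpha,1)$. The set $\{F\ge0\}\cap[0,1)$ is then an interval, with endpoints $\beta$ and some $\beta'$ (possibly equal to $\beta$). Consequently
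$$(x-\beta)(x-\beta')(W-W_0)\le0\quad\text{on }[0,1].$$
We have $\beta'>0$, since $\beta'=0$ would again contradict $\cA(W-W_0)=0$. Integrating against $\nu$ and using \eqref{nu}, we obtain $\int(x-\beta)(W-W_0)\,d\nu\ge0$. Therefore $\cB(W)\ge\cB(W_0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cross}.]
Take a maximizer, and let $q\in(0,\infty)^k$ list its positive entries, with mean $\bar q=1/(kt^2)$. By Lemma \ref{rep}, the probability is $T(q)=[q]g_k$. The maximum is at least $(1-t)^n>0$, so $\max q_i>1$. By Lemma \ref{basic}(b), $\gamma$ has the same value at all the $q_i$. By Lemma \ref{unimodal}, the $q_i$ take at most two values.

Suppose that they take two values $p<r$. Then $p<y^*$, so $p$ occurs only once by Lemma \ref{basic}(c). Thus $q=(p,r,\ldots,r)$, with $l=k-1$ copies of $r$. We vary $h=r-p$ with $\bar q$ fixed, so that $p=\bar q-\beta h$ and $r=\bar q+(1-\beta)h$. We have $\langle q,D\rangle=\bar q+h(B-\beta)$, where $B=1-D_1$ has density $lx^{l-1}$. With $W$ as in Lemma \ref{compare},
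$$\frac{dT}{dh}=l\,\cA(W)=l\,h^{-l-1}J(h),\qquad J(h)=\int_p^r(s-\bar q)(s-p)^{l-1}w_k(s)\,ds .$$
The right derivative of $J$ is $h^l\cB(W)$. (For $l=1$ this uses the left continuity of $w_k$.) At the maximizer $\cA(W)=0$, so $\cB(W)>0$ by Lemma \ref{compare}. Hence $T$ grows when $h$ is slightly increased, which is allowed since $p>0$. This contradiction shows that all the $q_i$ equal $\bar q$.

We now prove the bounds on $k$. If $k\ge2$, Lemma \ref{basic}(c) gives $\gamma'(\bar q)\le0$, that is, $w_k'(\bar q)\le0$. By \eqref{mode}, $\tau^2\le3(1+1/k)$.

If $k<n$, Leibniz's rule gives $[q,y]g_{k+1}=T(q)+y\gamma(y)$. So the derivative in a zero coordinate is $\gamma(0)$, and we must have $\gamma(\bar q)\ge\gamma(0)$. By Leibniz's rule again,
\begin{equation}\label{zero}
\gamma(\bar q)-\gamma(0)=\bar q\,[q,\bar q,0]g_k=\bar q\,g_{k-1}^{(k)}(\bar q)/k!\,.
\end{equation}
For $k\ge2$ we get $w_{k-1}'(\bar q)\ge0$, and \eqref{mode} gives $\tau^2\ge3(1-1/k)$. For $k=1$, the quantity \eqref{zero} has the sign of $(n+2)t-2$.
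\end{proof}

We turn to the simplex, and reset the notation. Put $q=a-t\one$ and $g(y)=y_+^n$. By \eqref{HG},
$$\pp\{\langle a,D\rangle>t\}=[q]g=T(q).$$
The vector $q$ ranges over a unit sphere $\Sigma$, centered at $-t\one$, in the hyperplane $\sum q_i=-Nt$. We only consider vectors $q$ with a positive entry, as otherwise $T=0$. There is always a negative entry, so $0$ occurs at most $n-1$ times. Hence $\gamma$ is continuous and $T$ is $\mathcal C^1$; moreover, $T$ is smooth where no entry vanishes. The first two elementary symmetric functions $e_1,e_2$ of $q$ are constant on $\Sigma$, and we set
$$y_0=-\frac{e_2}{e_1}=\frac{nNt^2-1}{2Nt}.$$

\begin{lemma}\label{critical}
Let $q$ be a critical point of $T$ on $\Sigma$, so that $\rho(y)=\gamma(y)-\lambda-\mu y$ vanishes at all the $q_i$ for some $\lambda,\mu$. Then $\mu>0$, and the following hold.
\begin{enumerate}
\item[(a)] If a value $y\ne0$ occurs $m\geq 1$ times in $q$, then $(m+1)\rho'(y)=2\mu\,(y_0/y-1)$.
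\item[(b)] If two consecutive values of $q$ have the same sign, then $y_0$ lies strictly between them. The value $0$ can occur only if $y_0=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $T$ is invariant under scaling, $\sum q_i\gamma(q_i)=0$. Translating $q$ along $\one$ shows that $\sum\gamma(q_i)=f(t)>0$, where $f$ is the density of $\langle a,D\rangle$. Hence $\mu=\sum a_i\gamma(q_i)=tf(t)>0$.

By Lemma \ref{basic}(a), $\rho\omega=g-U$, where $U=\Pi+(\lambda+\mu y)\omega$ is a polynomial with leading term $\mu y^{N+1}$. Since $yg'=ng$, for $y\neq0$ we have
$$y(\rho\omega)'-n\rho\omega=nU-yU' .$$
The polynomial on the right has leading term $-2\mu y^{N+1}$, and has no term in $y^n$. At a nonzero node of multiplicity $m$, the function $\rho\omega$ vanishes to order $m+1$, so this polynomial vanishes to order $m$. If $0$ is a node of multiplicity $m\le n-1$, then $U=g-\rho\omega=o(y^m)$, so the polynomial vanishes at $0$ to order $m+1$. It is therefore divisible by $\omega$, and its two known coefficients determine the quotient:
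\begin{equation}\label{euler}
y(\rho\omega)'-n\rho\omega=2\mu\,(y_0-y)\,\omega .
\end{equation}
The extra order of vanishing at a zero node forces $y_0=0$. Dividing \eqref{euler} by $\omega$ and letting $y$ tend to a nonzero node gives (a). Finally, \eqref{euler} says that $(y^{-n}\rho\omega)'=2\mu y^{-n-1}(y_0-y)\omega$, and Rolle's theorem completes the proof of (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{simplex}.]
Consider a critical point with no zero entry, and a great circle of $\Sigma$ through it with unit velocity $v$. The acceleration is $-a$. By Lemma \ref{basic}(b) and $\sum v_i=0$, the second derivative of $T$ along the circle is
\begin{equation}\label{hess}
T''=\sum_y\rho'(y)\Big[\Big(\sum_{q_i=y}v_i\Big)^2+\sum_{q_i=y}v_i^2\Big],
\end{equation}
where $y$ runs over the distinct values of $q$. In particular, a repeated value $y$ of a maximizer with no zero entry satisfies $\rho'(y)\le0$.

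Suppose that a maximizer takes more than two values. By Lemma \ref{critical}(b), it takes exactly three values $p<b<r$, with $p<0<r$, and one of the following holds:
$$\text{(I)}\ \ 0<b<y_0,\qquad\quad \text{(II)}\ \ y_0<b<0,\qquad\quad \text{(III)}\ \ b=y_0=0 .$$
Let $i,m,j$ be the multiplicities of $p,b,r$. In cases (I) and (II) we have $\rho'(b)>0$, so $m=1$.

Let $C$ be the great circle of all points of $\Sigma$ that are constant on these three groups of indices. We keep the names $p,b,r$ for the three values along $C$. As long as $p<b<r$, the unit velocity $v$, oriented so that $b$ increases, takes on the three groups the values
\begin{equation}\label{vel}
\eta\Big(-\frac{1-\theta}{i},\ \frac1m,\ -\frac\theta j\Big),\qquad \theta=\frac{b-p}{r-p},\quad \eta>0 .
\end{equation}
Let $\Gamma$ be the following closed arc of $C$, starting at the maximizer. In cases (I) and (III), it goes forward until $b=r$. In case (II), it goes backward until $b=p$. Except for the starting point in case (III), no point of $\Gamma$ has a zero entry, and $p<0<r$ throughout.

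By symmetry, a critical point of $T$ on $C$ is critical on $\Sigma$. The far end of $\Gamma$ takes two values, so it is critical as well. Define
$$K=\sum_{h=1}^N\frac{v_h^2}{q_h},\qquad \cH=y_0K-1=\sum_{h=1}^N v_h^2\Big(\frac{y_0}{q_h}-1\Big).$$
At every critical point of $\Gamma$ with no zero entry, $T''$ has the sign of $\cH$. Indeed, at a point with three values, \eqref{hess} and Lemma \ref{critical}(a) give $T''=2\mu\cH$. At the far end, $v$ is supported on the two merged groups and sums to zero there, so $T''$ is again a positive multiple of $\cH$.

We claim that $\cH<0$ on $\Gamma$, the starting point excepted. This gives a contradiction. Since the starting point is a global maximizer, the minimum of $T$ on $\Gamma$ is attained at some other point. That point is critical, whether it is interior or the far end, and it has $T''\ge0$.

In case (III), $\cH=-1$ and the claim is clear. In cases (I) and (II) we have $m=1$, and we show that
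\begin{equation}\label{mono}
K'<0\quad\text{whenever } p<b<r \text{ and either } b>0 \text{ or } y_0<b<0 .
\end{equation}
First, in both situations
\begin{equation}\label{small}
|b|\le i|p|\quad\text{and}\quad |b|\le jr .
\end{equation}
For $b>0$ this follows from $b<r$ and $i|p|=Nt+b+jr$. For $y_0<b<0$ the first inequality is clear. Moreover, $y_0<b$ means that $e_2+be_1<0$, and $e_2+be_1$ is the second elementary symmetric function of the list $(q,b)$. Dropping the products of two entries equal to $p$ and of two entries equal to $r$, we get
$$jr\,(i|p|+2|b|)>|b|\,(2i|p|+|b|)\ge|b|\,(i|p|+2|b|),$$
which gives the second inequality.

Next, the acceleration is $-q-t\one$, so
$$K'=-2t\sum_h \frac{v_h}{q_h}-\sum_h\frac{v_h^3}{q_h^2}.$$
From \eqref{vel} we get $\sum v_h/q_h=-\eta\,\theta(1-\theta)(r-p)^2/(pbr)$. From $|a|=|v|=1$ we get
$$N=\sum_{h<h'}(q_h-q_{h'})^2=(r-p)^2\big(ij+i\theta^2+j(1-\theta)^2\big)=\frac{ij\,(r-p)^2}{\eta^2}.$$
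Using \eqref{small} and $1-\theta^3-(1-\theta)^3=3\theta(1-\theta)$, we obtain
$$\frac{K'}{\eta^3}=\frac{2Nt\,\theta(1-\theta)}{(ip)\,b\,(jr)}-\frac1{b^2}+\frac{(1-\theta)^3}{(ip)^2}+\frac{\theta^3}{(jr)^2}\le\theta(1-\theta)\Big(\frac{2Nt}{(ip)\,b\,(jr)}-\frac3{b^2}\Big).$$
If $b>0$, both terms in the last bracket are negative. If $y_0<b<0$, then $Nt=i|p|+|b|-jr\le i|p|$ by \eqref{small}, so the first term is at most $2/b^2$. This proves \eqref{mono}.

At the maximizer $\cH\le0$. In case (I) we have $y_0>0$ and we move forward, so $\cH$ decreases strictly along $\Gamma$. In case (II) we have $y_0<0$ and we move backward, so $\cH$ decreases strictly as long as $b\ge y_0$. Once $b<y_0$, all the numbers $y_0/q_h-1$ are negative. The claim follows, and so every maximizer takes two values.

These two values are
$$r=\sqrt{\frac{N-k}{kN}}-t>0,\qquad p=-\sqrt{\frac{k}{(N-k)N}}-t<0 .$$
If $k\ge2$, then $\rho'(r)\le0$, so $y_0\le r$. If $k<n$, then $\rho'(p)\le0$, so $y_0\ge p$. Since $y_0+t=\frac12(\tau-1/\tau)\sqrt{(N+1)/N}$, the stated bounds follow.
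\end{proof}

\section{Discussion}

The proof of Theorem \ref{cross} is unchanged if $a$ is restricted to the first $m\le n$ coordinates. Taking $t=x/n$ and letting $n\to\infty$ gives an exact tail bound. If $Y_1,\ldots,Y_m$ are independent with density $\frac12e^{-|y|}$, then for every unit vector $a\in\mR^m$ and every $x>0$,
$$\pp\Big\{\Big|\sum_{i\le m} a_iY_i\Big|>x\Big\}\le\max_{k\le m}\ \pp\big\{|Y_1+\cdots+Y_k|>x\sqrt k\big\}.$$

Faces other than vertices and facets are needed. For the cross-polytope with $t=2.38/n$, the probabilities for $k=1$, $k=2$ and $k=n$ tend to about $0.09255$, $0.09265$ and $0.0924$ respectively. We have not determined which values of $k$ occur.

The analogue of Theorem \ref{main} for the smallest caps is false, already for the cross-polytope and in every dimension.

\begin{lemma}
In the setting of Theorem \ref{cross}, let $0<t<1/\sqrt n$. Up to signs and permutations, every minimizer of $\pp\{|\langle a,X\rangle|>t\}$ satisfies $a_1\ge a_2=\cdots=a_n\ge0$. If $2/(n+2)<t<\sqrt3\,\sigma$, no minimizer points to the centroid of a face.
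\end{lemma}
\begin{proof}
Since $\sum q_i>n$, the largest entry $r$ exceeds $1$, and Lemma \ref{unimodal} applies. The function $\gamma$ has the same value at all positive entries, and $\gamma(0)$ is at least this value if some entry vanishes. If $r\le y^*$, all $n$ entries are therefore equal. If $r>y^*$, then $r$ occurs once by Lemma \ref{basic}(c), and the other entries are all equal.

The only possible diagonal minimizers are thus $k=1$ and $k=n$. By \eqref{zero}, the first requires $t\le2/(n+2)$. The second requires $w_n'(\bar q)\ge0$, and hence $t\ge\sqrt3\,\sigma$ by \eqref{mode}.
\end{proof}

Two problems are not reached by these arguments. The first is that of the largest sections at every distance. For the cross-polytope, differentiating in $t$ replaces $w_k$ by a kernel that changes sign, so Lemma \ref{unimodal} does not apply. The second is the cube, whose coordinates are not Gaussian mixtures and for which we know no counterpart of Lemma \ref{rep}.

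\begin{thebibliography}{99}
\bibitem{AHT} E. Abbe, S.-L. Huang and E. Telatar, Proof of the outage probability conjecture for MISO channels, arXiv:1103.5478.
\bibitem{AG} G. Ambrus and B. G\'argy\'an, Minimal central slices of the regular simplex, arXiv:2609.12714.
\bibitem{BK} F. Barthe and A. Koldobsky, Extremal slabs in the cube and the Laplace transform, \emph{Adv. Math.} 174 (2003), 89--114.
\bibitem{dB} C. de Boor, Divided differences, \emph{Surv. Approx. Theory} 1 (2005), 46--69.
\bibitem{ENT} A. Eskenazis, P. Nayar and T. Tkocz, Gaussian mixtures: entropy and geometric inequalities, \emph{Ann. Probab.} 46 (2018), 2908--2945.
\bibitem{G} B. Gr\"unbaum, Partitions of mass-distributions and of convex bodies by hyperplanes, \emph{Pacific J. Math.} 10 (1960), 1257--1261.
\bibitem{KN} S. Karlin and A. Novikoff, Generalized convex inequalities, \emph{Pacific J. Math.} 13 (1963), 1251--1279.
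\bibitem{K1} H. K\"onig, Non-central sections of the simplex, the cross-polytope and the cube, \emph{Adv. Math.} 376 (2021), 107458.
\bibitem{K2} H. K\"onig, Non-central sections of the $l_1$-ball, arXiv:2312.01321.
\bibitem{K3} H. K\"onig, Non-central sections of the regular $n$-simplex, arXiv:2312.01325.
\bibitem{KK} H. K\"onig and A. Koldobsky, Volumes of low-dimensional slabs and sections in the cube, \emph{Adv. Appl. Math.} 47 (2011), 894--907.
\bibitem{LT} R. Liu and T. Tkocz, A note on the extremal non-central sections of the cross-polytope, \emph{Adv. Appl. Math.} 118 (2020), 102031.
\bibitem{SSV} R. Schilling, R. Song and Z. Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed., de Gruyter, 2012.
\bibitem{SB} G. J. Sz\'ekely and N. K. Bakirov, Extremal probabilities for Gaussian quadratic forms, \emph{Probab. Theory Related Fields} 126 (2003), 184--202.
\end{thebibliography}

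\end{document}
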